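\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{cl}{Claim}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\dv}{div}

\title[Dense $F$-pure type over number fields]{Difference equations and dense $F$-pure type\\ over number fields}
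\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove three unconditional results on the reductions of a smooth Calabi--Yau hypersurface $\{f=0\}\subseteq\PP^n$ over a number field, written in general coordinates.
The first is a nonvanishing theorem modulo $p$ for the diagonal coefficients of the powers of $f$.
The second says that the log canonical pair $(\A^{n+1},t\dv(f)+(1-t)\dv(x_0\cdots x_n))$ is of dense $F$-pure type for a dense set of rational $t\in(0,1)$.
The third is an asymptotic form of the weak ordinarity conjecture for the associated cyclic covers of $\PP^n$.
The dimension and the hypersurface are arbitrary.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the conjecture that a log canonical pair has $F$-pure reduction at infinitely many primes.
We prove new cases of it in every dimension, for pairs defined over number fields.

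The converse implication is a theorem of Hara and Watanabe \cite{HW}.
Takagi \cite{Ta} derived the conjecture from the weak ordinarity conjecture of Musta\c{t}\u{a} and Srinivas \cite{MS}, which predicts that Frobenius acts bijectively on $H^{\dim V}(V_\p,\sO_{V_\p})$ for infinitely many reductions $V_\p$ of a smooth projective variety $V$.
In low dimension one can use the ordinary primes of elliptic curves, abelian surfaces and K3 surfaces; see \cite{FT}, and \cite{CL} for recent work on K3 surfaces.
In arbitrary dimension, the main unconditional results treat equations of a special combinatorial shape \cite{ST}, \cite{He}, or equations with algebraically independent coefficients \cite{He}, \cite[Theorem 4.1]{Ta}.
In the second case it is enough to see that a Hasse polynomial is not identically zero modulo $p$.
That argument gives no information at an algebraic point, because the polynomial changes with $p$.

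We keep the coefficients fixed and algebraic, and vary the exponents.
Put $\xi=x_0\cdots x_n$.
Call a form $f$ of degree $n+1$ in $x_0,\dots,x_n$ \textit{admissible} if it defines a smooth hypersurface transverse to all coordinate strata of $\PP^n$, and the monomial $\xi$ occurs in $f$.
This is a Zariski open condition, and every smooth form satisfies it after a general linear change of coordinates over $\Q$.
For $0<t<1$ set
$$\Delta_t=t\dv(f)+(1-t)\dv(\xi).$$
The pair $(\A^{n+1},\Delta_t)$ is log canonical but not klt; it is the cone over an $n$-dimensional klt Calabi--Yau pair.
Let $\lambda(N)$ denote the exponent of the group $(\Z/N\Z)^*$.

\renewcommand{\themainthm}{4.1}
\begin{mainthm}
There is a constant $\delta=\delta(n)>0$ with the following property.
Let $f$ be an admissible form over a number field $K$, and let $N$ be a sufficiently large integer with $\lambda(N)\le N^\delta$.
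Then for all but at most $N^{1-\delta}$ integers $0<a<N$, the pair $(\A^{n+1},\Delta_{a/N})$ has sharply $F$-pure reduction at a set of primes of upper density at least $1-N^{-\delta}$.
In particular, $(\A^{n+1},\Delta_t)$ is of dense sharply $F$-pure type for a dense set of rational numbers $t\in(0,1)$.
\end{mainthm}

For such $a$ and $N$, every polynomial over $\overline\Q$ with initial form $f^a\xi^{N-a}$ has equal $F$-pure and log canonical thresholds at infinitely many primes, as predicted in \cite[Conjecture 3.6]{MTW} (see Corollary \ref{threshold}).

The same argument applies to the weak ordinarity conjecture.
The \textit{stable rank} of a Frobenius action is the dimension of the image of its high iterates.

\renewcommand{\themainthm}{4.3}
\begin{mainthm}
Let $f$, $K$ and $N$ be as above, and let $V$ be a resolution of the cyclic cover $y^N=f/\xi$ of $\PP^n$.
Then $h^n(V,\sO_V)=N-1$, and Frobenius has stable rank at least $N-1-N^{1-\delta}$ on $H^n(V_\p,\sO_{V_\p})$ for a set of primes $\p$ of lower density at least $1-N^{-\delta}$.
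\end{mainthm}

Here the branch divisor is fixed over a number field and $p$ tends to infinity.
This differs from results such as \cite{Bw} and \cite{Zh}, which concern covers of curves with a generic parameter.

We do not prove either conjecture in full.
In particular, we do not reach the endpoint $t=1$, which is the ordinarity of the hypersurface itself.
Also, we bound the number of exceptional $a$ without identifying them.

Both theorems rest on a statement about the coefficient $u_k$ of $\xi^k$ in $f^k$ (see Theorem \ref{nonvanishing}).
Roughly, among the rational numbers $t\in(0,1)$ of denominator at most $H$, only $(\log H)^{O(1)}$ can satisfy $u_{(-t \bmod p)}\equiv0 \pmod \p$ for a fixed proportion of the primes.
The sequence $u_k$ is governed by a system of difference equations, and the congruence confines the orbit starting at $-t$ to a hyperplane modulo $\p$.
We construct a small auxiliary polynomial vanishing on these hyperplane sections for many primes at once.
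It must then vanish in characteristic zero on a long piece of every exceptional orbit, and a zero estimate limits the number of such orbits.

Several ingredients are classical.
The difference equations are the contiguity relations in Dwork cohomology \cite{Dw}, \cite{AS}.
The zero estimate is modeled on Shidlovskii's lemma \cite{Sh}.
Playing divisibility at many primes against a height bound is the idea behind the larger sieve \cite{Ga} and the algebraization theorems of \cite{CC} and \cite{Bo}.

\section{Preliminaries}

\subsection{$F$-purity of pairs}
Let $g$ be a polynomial in $x_0,\dots,x_n$ over a finite field of characteristic $p$, and put $\m=(x_0,\dots,x_n)$.
We use Fedder's criterion \cite{Fe} in the following form (see \cite[Section 1]{Ta}).
If $q$ is a power of $p$, $c(q-1)$ is an integer and
$$g^{c(q-1)}\notin\m^{[q]}=(x_0^q,\dots,x_n^q),$$
then $(\A^{n+1},c\dv(g))$ is sharply $F$-pure at the origin.
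The supremum of those $c$ for which this pair is sharply $F$-pure at the origin is the $F$-pure threshold $\fpt_0(g)$.
For homogeneous $g$, sharp $F$-purity at the origin implies it everywhere.

A pair over a number field $K$ is of \textit{dense sharply $F$-pure type} if its reduction is sharply $F$-pure at infinitely many primes of $K$.
Densities of sets of primes are natural densities with respect to the norm.
The primes of degree one have density one.

\subsection{Admissible forms}
Throughout, $n\ge1$, $d=n+1$, $b=d^d$ and $\theta_i=x_i\,\partial/\partial x_i$.

\begin{defn}\label{admissible}
A form $f\in K[x]=K[x_0,\dots,x_n]$ of degree $d$ is \textit{admissible} if
\begin{enumerate}
\item[(i)] $\theta_0f,\dots,\theta_nf$ have no common zero in $\PP^n(\overline K)$;
\item[(ii)] the coefficient of $\xi$ in $f$ is nonzero.
\end{enumerate}
\end{defn}

Condition (i) says that $\{f=0\}$ is smooth and $\{f\xi=0\}$ has simple normal crossings in $\PP^n$.
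The blow-up of the origin is therefore a log resolution of $(\A^{n+1},\Delta_t)$.
Its exceptional divisor has discrepancy $-1$, so the pair is log canonical and not klt.
In general coordinates, a smooth form satisfies (i) by Bertini's theorem, and (ii) because its $\mathrm{GL}_d$-translates span the space of forms of degree $d$.

From now on we fix an admissible $f$ over a number field $K$.
We put $B=\sO_K[1/M]$, where $M$ is a positive integer such that $f\in B[x]$.
We will replace $M$ by a multiple finitely many times.
The letter $C$ denotes positive constants depending only on $f$ and $K$, whose values may change from line to line.

Let $u_k\in B$ be the coefficient of $\xi^k$ in $f^k$.
The congruence in the next lemma is well known (cf.~\cite{SvS}).

\begin{lem}\label{Lucas}
\textup{(1)} Let $\p$ be a prime of $B$ above $p$, and let $k=\sum k_ip^i$ with $0\le k_i<p$.
Then $u_k\equiv\prod u_{k_i}^{p^i}\pmod\p$.

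\textup{(2)} For every $m\ge1$, each residue class modulo $m$ contains an integer $k\ge0$ with $u_k\ne0$.
\end{lem}

\begin{proof}
(1) Write $k=k_0+pl$.
Modulo $\p$, all exponents in $(f^l)^p$ are divisible by $p$.
Hence a monomial of $f^{k_0}$ contributes to $u_k$ only if all its exponents are congruent to $k_0$ modulo $p$.
Since its degree is $dk_0$, it equals $\xi^{k_0}$.
Thus $u_k\equiv u_{k_0}u_l^p$, and we conclude by induction.

(2) Choose $\p$ with $p\nmid m$ and $u_1\notin\p$, and a power $q>1$ of $p$ with $q\equiv1\pmod m$.
For $r\ge1$, the integer $k=1+q+\dots+q^{r-1}$ is congruent to $r$ modulo $m$, and $u_k\notin\p$ by (1).
\end{proof}

\section{A system of difference equations}

In this section we construct the difference system, bound the heights of its orbits, and study their Zariski closure modulo $p$.

By Definition \ref{admissible} (i), $K[x]$ is a free module of rank $b$ over the polynomial ring $K[\theta_0f,\dots,\theta_nf]$.
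It has a basis of monomials $e_1=1,e_2,\dots,e_b$ of degree at most $d(d-1)$.
After enlarging $M$, the same holds over $B$.
Consider the commuting operators
$$\nabla_i=\theta_i-(\theta_if)-s\qquad(0\le i\le n)$$
on $B[s][x]$.
For $\beta\in\Z_{\ge0}^d$, the part of $\nabla^\beta e_l$ of highest degree in $x$ is $\pm(\theta f)^\beta e_l$.
So these elements form a $B[s]$-basis of $B[s][x]$, and
$$B[s][x]\Big/\sum_i\nabla_iB[s][x]$$
is free over $B[s]$ with basis $e_1,\dots,e_b$.
For $g\in B[x]$, let $[g](s)\in B[s]^b$ be the coordinate vector of its class.
The construction commutes with specializing $s$ to an element of any $B$-algebra.

Since $\nabla_i|_s\circ\xi=\xi\circ\nabla_i|_{s-1}$, the matrix $G(s)$ with columns $[\xi e_l](s)$ satisfies $[\xi g](s)=G(s)[g](s-1)$.
We set
$$v_j(s)=[\xi^j](s),\qquad\text{so that}\qquad v_{j+1}(s)=G(s)v_j(s-1).$$
The vector $v_0$ is the first standard basis vector.

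\begin{lem}\label{invertible}
Let $E$ be a field which is a $B$-algebra, and let $0\ne\sigma\in E$.
Then $G(\sigma)$ is invertible.
\end{lem}

\begin{proof}
Specialize $s$ to $\sigma$.
Let $J_i\subseteq E[x]$ be the ideal generated by $x_0\cdots x_{i-1}$, so that $J_0=E[x]$ and $J_d=(\xi)$.
If a monomial $g\in J_i$ is not divisible by $x_i$, then $\nabla_ig=-\sigma g-(\theta_if)g$ and $(\theta_if)g\in J_{i+1}$.
Hence $J_i\subseteq J_{i+1}+\nabla_iE[x]$.
It follows that $E[x]=(\xi)+\sum\nabla_iE[x]$, that is, $G(\sigma)$ is surjective.
\end{proof}

For an integer $k\ge0$, let $\varphi_k(g)\in B[1/k!]$ be the coefficient of $\xi^k$ in the power series $g\exp(-f)$.
At $s=k$ we have $(\nabla_ig)\exp(-f)=(\theta_i-k)(g\exp(-f))$, so $\varphi_k$ kills the image of each $\nabla_i$.
We therefore regard $\varphi_k$ as a row vector, with $\varphi_k(g)=\varphi_k\cdot[g](k)$.
The definition gives $\varphi_kG(k)=\varphi_{k-1}$ for $k\ge1$, and
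\begin{equation}\tag{$\diamond$}
\varphi_k\cdot v_j(k)=
\begin{cases}
(-1)^{k-j}u_{k-j}/(k-j)! & (j\le k),\\
0 & (j>k).
\end{cases}
\end{equation}

The obvious bound for the logarithmic height of $v_j$ along an orbit has order $j\log j$.
We need a bound which is linear in $j$.

\begin{prop}\label{height}
Let $H\ge3$, let $\alpha\in(-1,0)$ be a rational number with denominator $N\le H$, and let $j\ge0$.
There exists $\rho\in\Q^*$, a unit at all primes greater than $\max\{j,H,M\}$, such that the entries of $\rho\,v_j(\alpha+j)$ lie in $\sO_K$ and all their conjugates have absolute value at most $H^{Cj}$.
\end{prop}

\begin{proof}
We may assume $j\ge1$.
Specialize $s$ to $\sigma=\alpha+j$, and put $v=v_j(\sigma)$.

Each monomial of degree $d^2$ lies in the ideal $(\theta_0f,\dots,\theta_nf)$ of $B[x]$, and we fix an expression for it in terms of these generators.
Any monomial of degree at least $d^2$ is then $\sum(\theta_if)g_i$, where the $g_i$ are monomial multiples of finitely many fixed forms.
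It has the same class as $\sum(\theta_i-\sigma)g_i$, whose degree is smaller by $d$.
Starting from $\xi^j$, at most $j$ such steps lead to a form of degree less than $d^2$.
Each step multiplies the sum of the absolute values of the coefficients by at most $Cj$ in every complex embedding, and multiplies the denominator by a bounded power of $MN$.
Hence there is an integer $c_0$, depending only on $f$ and $K$, such that $(MN)^{c_0j}v\in\sO_K^b$, and the conjugates of the entries of $v$ are bounded by $C^jj^j$.

\begin{cl}
If $\ell\nmid MN$ is a prime and $j\ge d\ell$, then $v$ is divisible by $\ell^{\lfloor j/\ell\rfloor-d}$ over $B\otimes\Z_{(\ell)}$.
\end{cl}

\begin{proof}[Proof of Claim]
We work in $S=(B\otimes\Z_{(\ell)})[x]$.
For a derivation $\theta$ and a function $h$ in characteristic $\ell$, Jacobson's formula reads $(\theta+h)^\ell=\theta^\ell+h^\ell+\theta^{\ell-1}(h)$.
Since $\theta_i^\ell\equiv\theta_i$ and $\sigma^\ell\equiv\sigma$, it gives
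$$\nabla_i^\ell-\nabla_i+(\theta_if)^\ell\equiv0\pmod\ell.$$
The operator on the left preserves every power of $\m$, and the quotients of $S$ by these powers are torsion-free.
Therefore $(\theta_if)^\ell\m^w\subseteq\ell\,\m^w+\nabla_iS$ for all $w\ge0$.

The basis elements $(\theta f)^\beta e_l$ with all $\beta_i<\ell$ have degree less than $d^2\ell$.
So for $r\ge d\ell$ we obtain
$$\m^{dr}\subseteq\sum_i(\theta_if)^\ell\,\m^{d(r-\ell)}\subseteq\ell\,\m^{d(r-\ell)}+\sum_i\nabla_iS.$$
Apply this repeatedly, starting with $\xi^j\in\m^{dj}$.
\end{proof}

Let $Q$ be the product of the prime powers in the claim.
By the estimates of Mertens and Chebyshev,
$$\log Q\ge\sum_{\ell\le j,\ \ell\nmid MN}\Big(\frac j\ell-d-1\Big)\log\ell\ \ge\ j\log j-Cj-j\log(MN).$$
Thus $\rho=(MN)^{c_0j}/Q$ has the required properties.
\end{proof}

We turn to the Zariski closure of the orbit.
The map $\tau\colon w(s)\mapsto G(s)w(s-1)$ is a semilinear bijection of $K(s)^b$ with $\tau v_j=v_{j+1}$.
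It induces a homeomorphism of $\PP^{b-1}(K(s))$ in the Zariski topology.
Choose $m\ge1$ such that the closure $Y$ of $\{v_{mi}\mid i\ge0\}$ is minimal among all closures of this form.
The descending chain $\tau^{mi}Y$ stabilizes, so $\tau^mY=Y$.
Some power of $\tau^m$ then fixes an irreducible component of $Y$ containing $v_0$.
By minimality, $Y$ is irreducible.

Let $I\subseteq K(s)[z]=K(s)[z_1,\dots,z_b]$ be the homogeneous prime ideal of $Y$, and let $h(L)=\dim(K(s)[z]/I)_L$.
The function $h$ is positive and eventually polynomial, so
$$h(L)-h(L-1)\le Ch(L)/L\qquad(L\ge1).$$
Put $A=B[s][z]/(I\cap B[s][z])$.
For a prime $\p$ of $B$ with residue field $\F_p$ and an integer $0\le k<p$, put $A_{\p,k}=A/(\p,s-k)$.
We view $\varphi_k$, which is $\p$-integral, as a linear form in $z$.

\begin{prop}\label{section}
After enlarging $M$, the following holds for every prime $\p$ of $B$ with residue field $\F_p$.
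For all but at most $C$ integers $0\le k<p$, we have
$$\dim_{\F_p}(A_{\p,k}/\varphi_kA_{\p,k})_L\le Ch(L)/L\qquad\text{for all }L\ge1.$$
\end{prop}

\begin{proof}
The scheme $\Spec K(s)[z]/I$ is integral and has a dense set of rational points, so it is geometrically integral.
By generic freeness and the constructibility of geometric integrality \cite[9.7.7]{EGA}, there is a nonzero $w\in B[s]$ such that $A[1/w]$ is free over $B[s][1/w]$ with integral fibers.
We invert the leading coefficient of $w$.
Then for all but at most $\deg w$ values of $k$, the ring $A_{\p,k}$ is a graded domain with Hilbert function $h$.
It remains to show that $\varphi_k\ne0$ in $A_{\p,k}$, for then the dimension in question is $h(L)-h(L-1)$.

For $r\in\Z/m\Z$, let $U_r$ be the $K(s)$-span of the $v_j$ with $j\equiv r$.
The inclusions $\tau U_r\subseteq U_{r+1}$ form a cycle, so they are equalities.
After enlarging $M$, each $\sU_r=U_r\cap B[s]^b$ is a free direct summand of $B[s]^b$.
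The degree one part of $A$ is the dual of $\sU_0$.
So we must show that $\varphi_k$ is nonzero modulo $\p$ on the fiber $\sU_0(k)$.

By Lemma \ref{invertible}, $G(k)\,\sU_{r-1}(k-1)=\sU_r(k)$, both over $K$ for $k\ge1$ and over $\F_p$ for $1\le k<p$.
Since $\varphi_kG(k)=\varphi_{k-1}$, in both cases
$$\varphi_k|_{\sU_0(k)}\ne0\iff\varphi_0|_{\sU_{-k}(0)}\ne0.$$
Over $K$, the left side holds whenever $u_k\ne0$, by $(\diamond)$ with $j=0$.
Lemma \ref{Lucas} (2) then shows that $\varphi_0$ is nonzero on each of the $m$ spaces $\sU_r(0)$.
After enlarging $M$, these finitely many conditions persist modulo every $\p$.
The equivalence over $\F_p$ now gives the assertion.
\end{proof}

\section{Nonvanishing theorem for diagonal coefficients}

For a rational number $t$ whose denominator is prime to $p$, let $k_p(t)$ be the integer in $[0,p-1]$ congruent to $-t$ modulo $p$.
Let $\sP(X)$ be the set of primes $\p$ of $B$ with residue field $\F_p$ for some $X<p\le2X$.
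Then $\#\sP(X)\le CX/\log X$ for $X\ge2$.

\begin{thm}\label{nonvanishing}
Let $H\ge3$ and $0<\epsilon\le1$, and let $X$ be sufficiently large in terms of $f$, $K$, $H$ and $\epsilon$.
Then at most $C(\epsilon^{-2}\log H)^b$ rational numbers $t\in(0,1)$ with denominator at most $H$ satisfy
\begin{equation}\tag{$\star$}
\#\{\p\in\sP(X)\mid u_{k_p(t)}\in\p\}\ge\epsilon X/\log X.
\end{equation}
\end{thm}

We first prove the zero estimate.
It is important that its constants do not depend on $L$.

\begin{lem}\label{zero}
Let $P\in K[s,z]$ be homogeneous of degree $L\ge1$ in $z$ and of degree at most $D$ in $s$, with $P\notin I$.
Put $R=\binom{L+b-1}{b-1}$, and let $T\ge R$ be an integer.
Suppose that $\sA\subseteq\Q\cap(-1,0)$ and that
$$P(\alpha+mi,\ v_{mi}(\alpha+mi))=0\qquad(\alpha\in\sA,\ 0\le i\le2T).$$
Then $\#\sA\le CL+R(D+CLR)/T$.
\end{lem}

\begin{proof}
Put $\Gamma(s)=G(s+m)\cdots G(s+1)$ and $(\Theta Q)(s,z)=Q(s+m,\Gamma(s)z)$.
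Then $\Theta^iP$ has degree at most $D+CLi$ in $s$, and
\begin{equation}\tag{$\star\star$}
(\Theta^iP)(s,v_{ml}(s))=P(s+mi,\ v_{m(l+i)}(s+mi)).
\end{equation}
Let $V$ be the $K(s)$-span of the $\Theta^iP$, and let $r\le R$ be its dimension.
Then $\Theta V=V$, and $P,\dots,\Theta^{r-1}P$ is a basis of $V$.

Let $\Lambda$ be the principal ideal domain obtained from $K[s]$ by inverting $s-i$ for all $i\in\Z$.
By Lemma \ref{invertible}, $\Theta$ is a semilinear automorphism of $\Lambda[z]_L$, and hence of its direct summand $V\cap\Lambda[z]_L$.
For $\sigma\in\overline K\setminus\Z$, this summand specializes to an $r$-dimensional subspace $V(\sigma)\subseteq\overline K[z]_L$.
Let $Z(\sigma)\subseteq\overline K^b$ be the common zero set of $V(\sigma)$.
Then $\Gamma(\sigma)Z(\sigma)=Z(\sigma+m)$.

The coefficient matrix of $P,\dots,\Theta^{r-1}P$ has a nonzero $r\times r$ minor $W(s)$, of degree at most $R(D+CLR)$.
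Let $\alpha\in\sA$, and suppose that $W(\alpha+ml)\ne0$ for some $0\le l<T$.
Then the forms $(\Theta^iP)(\alpha+ml,z)$ with $i<r$ span $V(\alpha+ml)$.
By $(\star\star)$ they vanish at $v_{ml}(\alpha+ml)$.
Transporting back by $\Gamma$, we obtain $v_0\in Z(\alpha)$.
So each $\alpha\in\sA$ with $v_0\notin Z(\alpha)$ gives $T$ roots of $W$, and different $\alpha$ give different roots.
The following claim therefore completes the proof.

\begin{cl}
At most $CL$ elements $\sigma\in\overline K\setminus\Z$ satisfy $v_0\in Z(\sigma)$.
\end{cl}

To see this, put $\sigma_0=1/2$ and consider the points
$$\big(\sigma_0+mi,\ \Gamma(\sigma_0+m(i-1))\cdots\Gamma(\sigma_0)\big)\in(\A^1\times\mathrm{GL}_b)(\overline K)\qquad(i\ge1).$$
Their Zariski closure dominates $\A^1$, so it contains an irreducible curve $\sC$ dominating $\A^1$.
We choose $\sC$ once and for all, independently of $P$ and $L$.

For $Q\in V\cap K[s,z]$, the condition $Q(\sigma,\gamma z)\in V(\sigma_0)$ is Zariski closed in $(\sigma,\gamma)$.
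It holds at the above points, and hence on $\sC$.
The specializations of such $Q$ span $V(\sigma)$ when $\sigma\notin\Z$.
Comparing dimensions, we get $Z(\sigma)=\gamma Z(\sigma_0)$ for every $(\sigma,\gamma)\in\sC$ with $\sigma\notin\Z$.

Since $P\notin I$, formula $(\star\star)$ shows that some $(\Theta^iP)(s,v_0)$ is a nonzero polynomial.
So $v_0\notin Z(\sigma)$ for all but finitely many $\sigma\notin\Z$.
Hence there is $Q_0\in V(\sigma_0)$ such that the function $Q_0(\gamma^{-1}v_0)$ is not identically zero on $\sC$.
This function is a form of degree $L$ in fixed regular functions on a fixed curve, so it has at most $CL$ zeros.
It vanishes at every point of $\sC$ lying over a $\sigma$ with $v_0\in Z(\sigma)$.
Since the image of $\sC$ in $\A^1$ omits only a fixed finite set, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonvanishing}]
Let $0<c<1/(2m)$ be a constant, depending only on $f$ and $K$, to be chosen below.
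Set
$$D=\Big\lfloor\frac{c\epsilon X}{\log H}\Big\rfloor,\qquad L=\Big\lceil\frac{\log H}{c^2\epsilon^2}\Big\rceil,\qquad T=\Big\lfloor\frac DL\Big\rfloor,\qquad h=h(L).$$
Note that $L$ and $h$ do not depend on $X$.
Choose monomials $\mu_1,\dots,\mu_h$ in $z$ forming a basis of $(K(s)[z]/I)_L$.
We look for a polynomial
$$P(s,z)=\sum_{i=0}^{D-1}\sum_{l=1}^h a_{il}\binom si\mu_l(z)\qquad(a_{il}\in\Z).$$

For each $\p\in\sP(X)$ and each $0\le k<p$ we impose linear conditions modulo $p$; this makes sense because $D<p$.
If $k$ is not one of the exceptional values in Proposition \ref{section}, we require $P(k,z)$ to vanish in $A_{\p,k}/\varphi_kA_{\p,k}$.
If it is, we require $P(k,z)\equiv0\pmod p$.
For $X\ge L$, the number of conditions attached to $\p$ is at most $CXh/L$.
So the solutions form a subgroup of $\Z^{Dh}$ of index at most $\exp(CX^2h/L)$.
By the pigeonhole principle, there is a nonzero solution with
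$$\log\max|a_{il}|\le CX^2/(DL)\le Cc\epsilon X.$$
By the choice of the $\mu_l$, we have $P\notin I$.
When $m\mid j$, evaluation at $v_j(s)$ factors through $A$.
Hence for such $j$, and all $\p\in\sP(X)$ and $0\le k<p$,
\begin{equation}\tag{$\dagger$}
\varphi_k\cdot v_j(k)\equiv0\ \Longrightarrow\ P(k,v_j(k))\equiv0\pmod\p.
\end{equation}

Now let $t$ satisfy $(\star)$, let $N\le H$ be its denominator, and put $\alpha=-t$.
Let $j=mi$ with $0\le i\le2T$.
Then $Lj\le2mD<X$.
Take $\rho$ as in Proposition \ref{height}, and put
$$\zeta=N^{2D}\rho^L\,P(\alpha+j,\ v_j(\alpha+j)).$$
For $0\le\nu<D$, the number $N^{2D}\binom{\alpha+j}{\nu}$ is an integer and $|\binom{\alpha+j}{\nu}|\le2^{j+D}$.
So $\zeta\in\sO_K$, and for large $X$ each conjugate of $\zeta$ has absolute value at most
$$Dh\cdot\max|a_{il}|\cdot H^{2D}\,2^{j+D}\,H^{CLj}\le\exp(C_1c\epsilon X).$$
Here $C_1$ depends only on $f$ and $K$, and not on $c$.
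We choose $c$ so that $[K:\Q]\,C_1c<1$.
Then $|\mathrm{N}_{K/\Q}(\zeta)|<\exp(\epsilon X)$.

Let $\p\in\sP(X)$ be a prime with $u_k\in\p$, where $k=k_p(t)$.
The least nonnegative residue $k'$ of $\alpha+j$ modulo $p$ is $k+j$ or $k+j-p$.
In the first case $(\diamond)$ gives $\varphi_{k'}\cdot v_j(k')=(-1)^ku_k/k!\equiv0$.
In the second case $k'<j$, and $(\diamond)$ gives $\varphi_{k'}\cdot v_j(k')=0$.
Since $\rho$ is a unit at $p$, it follows from $(\dagger)$ that $\zeta\in\p$.
By $(\star)$, the product of the norms of these primes is at least $\exp(\epsilon X)$.
Therefore $\zeta=0$.

Thus Lemma \ref{zero} applies to the set of all $-t$ with $t$ satisfying $(\star)$.
For large $X$ we have $T\ge R$ and $(D+CLR)/T\le2L$.
So the number of such $t$ is at most $CL+2RL\le CL^b$.
\end{proof}

\begin{cor}\label{average}
Put $\eta=1/(2b+2)$.
For $N\ge3$ and a prime $\p\nmid N$ of $B$ of degree one, let $\beta_N(\p)$ be the number of integers $0<a<N$ with $u_{k_p(a/N)}\in\p$.
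Then
$$\limsup_{X\to\infty}\frac{\log X}{X}\sum_{\mathrm{N}\p\le X}\beta_N(\p)\le CN^{1-\eta}.$$
\end{cor}

\begin{proof}
Apply Theorem \ref{nonvanishing} with $H=N$ and $\epsilon=N^{-\eta}$, and separate those $a/N$ which satisfy $(\star)$ from the others.
For all large $X$, this gives
$$\sum_{\p\in\sP(X)}\beta_N(\p)\le\big(N^{1-\eta}+CN^{2b\eta}(\log N)^b\big)\frac X{\log X}\le CN^{1-\eta}\frac X{\log X},$$
because $2b\eta=1-2\eta$.
Now sum over dyadic intervals.
\end{proof}

\section{Dense $F$-pure type and the stable rank of cyclic covers}

To obtain $F$-purity we need nonvanishing at all the base $p$ digits of $t$ simultaneously.
This is why we choose denominators $N$ modulo which every prime has small order.
We take
$$\delta=\eta/4=1/(8b+8),$$
which depends only on $n$.

\begin{thm}\label{main}
Let $f$ be an admissible form over a number field $K$, and let $N$ be an integer with $\lambda(N)\le N^\delta$, sufficiently large in terms of $f$ and $K$.
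Then for all but at most $N^{1-\delta}$ integers $0<a<N$, the pair $(\A^{n+1},\Delta_{a/N})$ has sharply $F$-pure reduction at a set of primes of upper density at least $1-N^{-\delta}$.
In particular, $(\A^{n+1},\Delta_t)$ is of dense sharply $F$-pure type for a dense set of rational numbers $t\in(0,1)$.
\end{thm}

\begin{proof}
Let $\p\nmid N$ be a prime of $B$ with residue field $\F_p$.
Put $e=\lambda(N)$ and $q=p^e$, so that $q\equiv1\pmod N$.
For $0<a<N$ put $\kappa=a(q-1)/N$, and say that $a$ is \textit{good at $\p$} if $u_\kappa\notin\p$.
The coefficient of $\xi^{q-1}$ in
$$(f^a\xi^{N-a})^{(q-1)/N}=f^\kappa\xi^{q-1-\kappa}$$
is $u_\kappa$.
So if $a$ is good at $\p$, then $(\A^{n+1},\Delta_{a/N})$ is sharply $F$-pure modulo $\p$ by Fedder's criterion.
Let $\gamma_N(\p)$ be the number of $a$ which are not good at $\p$.

\begin{cl}
$\gamma_N(\p)\le\lambda(N)\beta_N(\p)$.
\end{cl}

\begin{proof}[Proof of Claim]
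Define $0<a_i<N$ by $p^ia_i\equiv a\pmod N$, and put $k_i=(pa_{i+1}-a_i)/N$.
Then $k_i$ is an integer with $0\le k_i<p$, and $k_i=k_p(a_i/N)$.
Since $a_e=a_0=a$, the sum $\sum_{i<e}k_ip^i$ telescopes to $\kappa$.
By Lemma \ref{Lucas} (1), if $a$ is not good, then one of $a_0,\dots,a_{e-1}$ is counted by $\beta_N(\p)$.
Each of the $e$ maps $a\mapsto a_i$ is a permutation, so the claim follows.
\end{proof}

By the claim and Corollary \ref{average}, for large $N$ we have
\begin{equation}\tag{$\ddagger$}
\limsup_{X\to\infty}\frac{\log X}{X}\sum_{\mathrm{N}\p\le X}\gamma_N(\p)\le CN^{1-3\delta}\le N^{1-2\delta}.
\end{equation}
Let $\omega_a$ be the lower density of the set of primes at which $a$ is not good.
By $(\ddagger)$ and the prime ideal theorem, $\sum_a\omega_a\le N^{1-2\delta}$.
So $\omega_a\le N^{-\delta}$ for all but at most $N^{1-\delta}$ values of $a$, which is the first assertion.

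Erd\H{o}s, Pomerance and Schmutz \cite[Theorem 1]{EPS} showed that there are an absolute constant $c_1$ and infinitely many $N$ with $\lambda(N)<(\log N)^{c_1\log\log\log N}$.
Hence there are arbitrarily large $N$ with $\lambda(N)\le N^\delta$.
For large $N$, a given open subinterval of $(0,1)$ contains more than $N^{1-\delta}$ of the numbers $a/N$.
This proves the second assertion.
\end{proof}

\begin{cor}\label{threshold}
Let $f$ and $N$ be as in Theorem \ref{main}.
For all but at most $N^{1-\delta}$ integers $0<a<N$, every polynomial $g\in\overline\Q[x]$ whose homogeneous part of lowest degree is $f^a\xi^{N-a}$ satisfies
$$\fpt_0(g\bmod\mathfrak P)=\lct_0(g)=1/N$$
for infinitely many primes $\mathfrak P$ of a number field containing $K$ and the coefficients of $g$.
\end{cor}

\begin{proof}
Since $g$ has order $dN$ at the origin of $\A^d$, both thresholds are at most $1/N$.
Suppose that $a$ is good at $\p$, and let $\mathfrak P$ be a prime above $\p$ at which $g$ is integral.
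The coefficient of $\xi^{q-1}$ in $g^{(q-1)/N}$ is again $u_\kappa$, for reasons of degree.
So $(\A^d,\frac1N\dv(g))$ is sharply $F$-pure at the origin modulo $\mathfrak P$.
For all but at most $N^{1-\delta}$ values of $a$, this happens for infinitely many $\mathfrak P$.
The pair is then log canonical at the origin, since dense $F$-pure type implies log canonicity \cite{HW}.
\end{proof}

\begin{thm}\label{cover}
Let $f$, $K$ and $N$ be as in Theorem \ref{main}, and let $V$ be a resolution of the cyclic cover $y^N=f/\xi$ of $\PP^n$.
Then $h^n(V,\sO_V)=N-1$, and Frobenius has stable rank at least $N-1-N^{1-\delta}$ on $H^n(V_\p,\sO_{V_\p})$ for a set of primes $\p$ of lower density at least $1-N^{-\delta}$.
\end{thm}

\begin{proof}
Let $\pi\colon V'\to\PP^n$ be the normalization of $\PP^n$ in the function field of $V$.
Its branch divisor has simple normal crossings, so $V'$ has quotient singularities, which are rational.
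Hence $H^n(V_\p,\sO_{V_\p})=H^n(V'_\p,\sO_{V'_\p})$ for almost all $\p$, compatibly with Frobenius.
Both over $K$ and modulo almost all $\p$, we have
$$\pi_*\sO_{V'}=\bigoplus_{a=0}^{N-1}y^a\,\sO_{\PP^n}\Big(\Big\lfloor\frac aN\dv(f/\xi)\Big\rfloor\Big)=\sO_{\PP^n}\oplus\bigoplus_{a=1}^{N-1}y^a\,\sO_{\PP^n}(-\dv(\xi)).$$
We compute with the standard affine cover of $\PP^n$.
The space $H^n(\PP^n,\sO(-\dv(\xi)))$ is one-dimensional, and the class of a regular function on the torus is given by its constant term.
So the classes $[y^a]$ with $0<a<N$ form a basis of $H^n(V',\sO_{V'})$.

With $e$, $q$ and $\kappa$ as in the proof of Theorem \ref{main},
$$F^e[y^a]=[y^{aq}]=[y^a(f/\xi)^\kappa]=u_\kappa\,[y^a].$$
The stable rank is therefore $N-1-\gamma_N(\p)$.
By $(\ddagger)$, the primes with $\gamma_N(\p)>N^{1-\delta}$ have upper density at most $N^{-\delta}$.
\end{proof}

\begin{eg}
Let $f=x_0^d+\dots+x_n^d+\psi\,x_0\cdots x_n$, where $\psi$ is an algebraic number with $\psi\ne0$ and $(-\psi)^d\ne d^d$.
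Since $\theta_if=dx_i^d+\psi\xi$, the form $f$ is admissible.
So the results of this section apply to every such member of the Dwork pencil, in every dimension.
For $n=1$, the variety $V$ is the hyperelliptic curve $w^2=(y^N-\psi)^2-4$ of genus $N-1$.
For $N$ as in Theorem \ref{main}, its $p$-rank is at least $N-1-N^{1-\delta}$ outside a set of primes of upper density at most $N^{-\delta}$.
\end{eg}

\end{document}
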